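# Optimal Mechanisms for Budgeted Crowdsourcing

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal wants many workers to exert hidden effort, and her payments must stay within a budget in every realization. Feldman, Gkatzelis, Rosner and Talgam-Cohen study this problem for sequential deterministic contracts. For additive valuations, they obtain a ratio of about $1/16$ when the number of actions or outcomes is constant, and they rule out every constant ratio in general.

We solve the problem with no restriction on the form of the incentives. For any numbers of workers, actions and outcomes, we give a polynomial-time approximation scheme (PTAS) for the optimal mechanism. Incentive compatibility and the budget hold exactly, even if the workers' costs and abilities are private. With known workers and two actions, we compute an exact optimum. With three actions this is NP-hard, and in general there is no FPTAS unless $P=NP$.

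We also show that the earlier inapproximability rests on payments being deterministic. If they may be randomized, the original protocol admits a PTAS on all instances, and its value can grow by a factor approaching the number of workers.

## 1 Introduction

A requester who pays people to collect or verify data usually sees the quality of their work but not the effort behind it. She must therefore reward outcomes. Outcomes are random, while her budget is fixed, so she can promise only rewards that she will be able to pay however the work turns out.

Feldman, Gkatzelis, Rosner and Talgam-Cohen [FGRT26] address this by hiring sequentially. Each worker receives a contract that the remaining budget can cover, and unspent money passes to later workers. The resulting problem is difficult. With additive values, they give a constant-factor approximation if the number of workers, actions or outcomes is constant. Otherwise, they prove that none exists unless $P=NP$.

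In their model, a worker's payment is a deterministic function of his own outcome, and it is settled before the next worker starts. The budget forces neither restriction. The requester could offer a chance at a bonus, or compare the submissions and award a prize at the end. This leaves open the question behind the model: *what is the best way to incentivize many workers with a hard budget, and can it be computed?*

### 1.1 Our Contributions

We keep the agents, the objective and the ex-post budget of [FGRT26], and compare three benchmarks:

- $OPT$ is their optimal adaptive policy.
- $OPT_L$ uses the same protocol, but allows the payment for an outcome to be random. We call these *lottery contracts*.
- $OPT^*$ is the optimum over all mechanisms, which may also defer payments and keep the history private.

Thus $OPT\le OPT_L\le OPT^*$. Our main result concerns the strongest benchmark.

**Theorem** (see Theorems 3.1 and 5.1). For additive valuations and every fixed $\epsilon>0$, a polynomial-time mechanism achieves $(1-\epsilon)OPT^*$ for any numbers of agents, actions and outcomes. It is exactly incentive compatible and never exceeds the budget. The same holds when agents have independent private types that determine their costs and outcome distributions.

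The mechanism is a lottery over sequential winner-take-all contests. We also determine when the loss of $\epsilon$ can be avoided.

**Theorem** (see Theorems 3.5 and 3.6). With known agents and two actions, an optimal mechanism can be computed in polynomial time. With three actions and three outcomes, the problem is NP-hard. In general, it has no FPTAS unless $P=NP$.

#### Lottery Contracts

A platform may need to pay immediately, or its workers may see all earlier activity. Neither requirement brings back the inapproximability.

**Theorem** (see Theorems 4.1 and 4.3, and Claim 4.2). For every fixed $\epsilon>0$, a policy using lottery contracts with value at least $(1-\epsilon)OPT_L\ge(1-\epsilon)OPT$ can be computed in polynomial time. Moreover, $OPT_L\ge(1-\frac1e)OPT^*$, whereas with $n$ agents $OPT$ can be arbitrarily close to $OPT_L/n$.

| Setting | Deterministic contracts [FGRT26] | Lottery contracts | All mechanisms |
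|---|---|---|---|
| Two actions | $\frac1{16(1+\epsilon)}$; exact is NP-hard | $1-\epsilon$ | exact |
| $O(1)$ actions or outcomes | $\frac1{16(1+\epsilon)}$ or $\frac1{16}$ | $1-\epsilon$ | $1-\epsilon$ |
| Unrestricted | no constant | $1-\epsilon$ | $1-\epsilon$ |
| Private types | – | – | $1-\epsilon$ |

*Figure 1: Guarantees for additive valuations and arbitrarily many agents. Each column is measured against its own optimum.*

The hardness result of [FGRT26] still applies if payments must be deterministic. We avoid it by using the agents' risk neutrality, which their model also assumes.

#### Beyond Additive Valuations

The submodular guarantees of [FGRT26] require binary outcomes. Lottery contracts remove this requirement.

**Theorem** (see Theorem 6.1). For monotone submodular valuations and any numbers of actions and outcomes, lottery contracts achieve $(\frac14-\epsilon)OPT^*$ in polynomial time.

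### 1.2 Related Work

*Contracts and Budgets.* The hidden-action model goes back to [Hol79]. Multi-agent contracts with individual outcomes are studied in [CMG23], and budgets in [GH24, FGPS25]. Budget-feasible procurement [Sin10] has private costs but no hidden effort. Section 5 allows both.

*Contests and Search.* Kirkegaard [Kir23] shows the role of likelihood ratios in optimal simultaneous contests. Weitzman's search problem [Wei79] appears in optimal search auctions [CSZ07]. Closest to our approach, Ben-Porath, Dekel and Lipman [BDL26] relate the Lagrangian of an evidence-acquisition problem to Weitzman's problem. We use the same connection for moral hazard. With more than two actions, it leads to a search problem that Weitzman's rule does not solve.

*Approximation Schemes for Search.* That problem belongs to the framework of [BLW25], who give a $(\frac12-\epsilon)$-approximation; [CCD25] improve the guarantee to $1-\frac1e$. Approximation schemes are known for nonobligatory inspection [FLL23, BC23, BHL26]. Our Lemma 3.3 is a version of the scheme of Fu, Li and Xu [FLX18], which builds on the block-adaptive policies of [BGK11]. Our treatment of large prizes is in the spirit of [FLL23].

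*From Algorithms to Mechanisms.* Running the ellipsoid method over reduced forms with an approximate oracle follows [GLS88, CDW13]. For private types, we place the reports inside a random sample, an idea related to the replicas of [HKM11]. The sample uses the random shifts of [CP76]. A different route to exact incentive compatibility, through Bernoulli factories, appears in [DHKN17].

## 2 Model and Preliminaries

There are $n$ risk-neutral agents, each with $\ell$ actions and $m$ outcomes. Action $a$ costs agent $i$ an amount $c^i_a\ge0$ and produces outcome $j$ with probability $p^i_{a,j}$, independently of the other agents. Outcome $j$ is worth $r^i_j$ to the principal. Values are additive until Section 6. All data are rational, and the budget is $1$.

An agent who is not approached takes his *default* action, which is the principal's favorite among his zero-cost actions. Every agent has such an action. Let $v^i_a=\sum_jp^i_{a,j}r^i_j$. As in [FGRT26], we normalize the default to have value $0$. A contract $t\in\mathbb R^m_{\ge0}$ *incentivizes* $a$ if
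$$\sum_j(p^i_{a,j}-p^i_{a',j})t_j\ge c^i_a-c^i_{a'}\qquad\text{for all }a'.$$

*Policies.* A policy approaches agents one at a time, each at most once, and chooses adaptively. With remaining budget $b$, it offers a contract in $[0,b]^m$ and pays as soon as the outcome is observed. The optimal value is $OPT$.

A *lottery policy* instead specifies, for each outcome, a finitely supported distribution of payments in $[0,b]$. Incentives depend only on the vector of means. The supremum value is $OPT_L$. In both models, agents may observe the entire history.

*Mechanisms.* A mechanism repeatedly selects a new agent, privately recommends an action, and observes the outcome. At the end, it pays the approached agents nonnegative amounts that total at most $1$ in every realization. All decisions may depend on the observed outcomes and on private randomness.

An agent knows the mechanism and his recommendation. He learns nothing else about the run, including his position in it. The mechanism is *incentive compatible* (IC) if obeying is optimal when the others obey. Since a zero-cost action is available, IC implies individual rationality. We write $OPT^*$ for the optimal value of an IC mechanism.

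This class is without loss by the revelation principle [Mye82, Mye86]: the principal can simulate any other communication, and pooling the histories at which an action is recommended preserves its incentive constraints. In particular, the class includes both kinds of policies and all simultaneous contests. We may assume that nobody is paid if an agent produces an outcome that is impossible under his recommendation. This only makes deviations less attractive.

*Reduced Forms.* Let $x^i_a$ be the probability that agent $i$ is told to take action $a$. For $p^i_{a,j}>0$, let
$$y^i_{a,j}=\mathbb E\big[\text{payment to }i\cdot\mathbf 1\{i\text{ is told }a\text{ and produces }j\}\big].$$
The vector $z=(x,y)$ is the *reduced form*, and the principal's value is $\mathrm{val}(z)=\sum_{i,a}v^i_ax^i_a$.

Actions are hidden. Hence an agent who is told $a$ and produces $j$ expects the payment $t_j=y^i_{a,j}/(x^i_ap^i_{a,j})$, whichever action he took. We call $t\in[0,1]^m$, extended by zeros, his *interim contract*. The mechanism is therefore IC exactly when
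$$\sum_{j:\,p^i_{a,j}>0}\Big(1-\frac{p^i_{a',j}}{p^i_{a,j}}\Big)y^i_{a,j}-(c^i_a-c^i_{a'})x^i_a\ge0\qquad\text{for all }i,a,a'.\tag{1}$$

A *contest* is a deterministic mechanism that always gives the whole budget to one agent or pays nobody. It need not be IC. Every feasible payment vector is a mixture of such payments, and every mechanism is a mixture of deterministic ones. Thus the set of all reduced forms is the convex hull of the reduced forms of contests.

## 3 General Additive Valuations

Section 3.1 gives the approximation scheme, Section 3.2 the exact algorithm for two actions, and Section 3.3 the hardness results.

### 3.1 Our Main Result

**Theorem 3.1.** For every fixed $\epsilon>0$, an IC mechanism of value at least $(1-\epsilon)OPT^*$ can be computed in polynomial time. It is a lottery over polynomially many contests.

The constraints (1) have no constant term. As a result, approximating the Lagrangian loses value but does not violate incentives. We state this with auxiliary variables $u$, which are needed only in Section 5.

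**Lemma 3.2.** Let $Z$ be a finite set of rational vectors of polynomial encoding length, with $0\in Z$. Given a linear function $\mathrm{val}$ and matrices $A,A'$, define
$$P=\max\{\mathrm{val}(z):z\in\operatorname{conv}Z,\ Az+A'u\ge0\text{ for some }u\}.$$
Let $\Lambda=\{\lambda\ge0:\lambda^\top A'=0\}$ and $\mathcal L_\lambda(z)=\mathrm{val}(z)+\lambda^\top Az$.

1. $P=\min_{\lambda\in\Lambda}\max_{z\in Z}\mathcal L_\lambda(z)$.
2. Fix a rational $\alpha\in(0,1]$. Suppose a polynomial-time oracle returns an $\alpha$-approximate maximizer of $\mathcal L_\lambda$ over $Z$ for every $\lambda\in\Lambda$. Then we can compute in polynomial time a feasible point of value at least $\alpha P$, as a convex combination of $0$ and oracle outputs.

**Proof.** Part 1 is linear programming duality. For Part 2, fix a target $T\ge0$ and run the ellipsoid method on
$$\{\lambda\in\Lambda:\mathcal L_\lambda(z)\le T\text{ for all }z\in Z\}.$$
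We check membership in $\Lambda$ directly and then call the oracle. If its output satisfies $\mathcal L_\lambda(z)>T$, we use that inequality as a cut. Otherwise we stop, and Part 1 gives $\alpha P\le T$.

If we never stop, the run is also a valid run on the polyhedron defined by $\Lambda$ and the polynomially many cuts. It finds no point, so that polyhedron is empty [GLS88]. Apply Part 1 to the set consisting of $0$ and the returned vectors. The primal program restricted to this set has value greater than $T$, and we can solve it explicitly.

Binary search on $T$ brings the restricted optimum to at least $\alpha P-2^{-s}$, for any polynomial $s$. Both the restricted optimum and $\alpha P$ have polynomial encoding length, independently of $s$. For large enough $s$, the restricted optimum is therefore at least $\alpha P$. ∎

Take $Z$ to be the reduced forms of contests, and take $Az\ge0$ to be (1). Collecting coefficients gives
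$$\mathcal L_\lambda(z)=\sum_{i,a,j}\phi^i_{a,j}y^i_{a,j}-\sum_{i,a}C^i_ax^i_a.$$
We call $\phi^i_{a,j}$ the *score* of the outcome. Once the recommendations are fixed, the best contest pays the agent with the highest score, provided it is positive.

Maximizing $\mathcal L_\lambda$ is thus the following *search problem*. Each agent $i$ can be *opened* with at most one action $a$. This costs $C^i_a$, which may be negative, and reveals a prize $X^i_a$ that equals $(\phi^i_{a,j})^+$ with probability $p^i_{a,j}$. The payoff is the largest prize seen, or $0$ if there is none, minus the total cost.

We will reduce the search problem to a *level game*. Such a game has levels $1,\dots,K$ and starts at level $1$. At each level $L$, every agent has an explicit list of *moves*. A move earns a nonnegative reward and draws the next level from a given distribution on $\{L,\dots,K\}$. Each agent is used at most once, and we may stop at any time. Let $J(R,L)$ be the optimal value from level $L$ using the agents in $R$.

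A *script* of depth $D$ is a tree with one node for each nondecreasing sequence of at most $D$ levels that begins with the starting level. The level of a node is its last entry. Each node holds a possibly empty ordered *block* of moves available at its level, and no agent appears twice on a root-to-leaf path. At a node, we play the moves until the level changes or the block ends. We then go to the child for the current level.

The next lemma follows the method of [FLX18]. We prove it because we need several moves per agent and the explicit form of the output.

**Lemma 3.3.** Fix $K$ and $\epsilon>0$. Given $U\ge\max_LJ([n],L)$, we can compute in polynomial time a script of constant depth with value at least $J([n],1)-\epsilon U$.

**Proof.** Scale so that $U=1$. Set
$$\Gamma=\lceil\ln(3K/\epsilon)\rceil,\qquad S=2(\Gamma+1+K),\qquad G=3S/\delta,\qquad D=KG,$$
where $1/\delta$ is an integer and $\delta\le\min\{1/K,\ \epsilon/(9KS(K+17))\}$. The *exit probability* of a move is the probability that it changes the level. Call a script *fine* if, in every block with at least two moves, the rewards and exit probabilities sum to at most $\delta$.

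*A good fine script exists.* Let $k=K-L+1$. We show by induction on $k$ that every state $(R,L)$ has a fine script of depth $kG$ and value at least $J(R,L)-k(\delta+e^{-\Gamma})$.

Follow an optimal deterministic policy along the branch on which the level stays at $L$. Let its $t$-th move have reward $\rho_t$ and exit probability $q_t$, and let $R_t$ be the agents remaining afterward, with $R_0=R$. Truncate the branch once $\sum_tq_t\ge\Gamma$. This loses at most $e^{-\Gamma}$. Define
$$d_t=\sum_{L'\ge L}\big(J(R_{t-1},L')-J(R_t,L')\big)\ge0.$$
These numbers sum to at most $K$. Since $J(R_{t-1},L)\ge\rho_t+(1-q_t)J(R_t,L)$, we have $\rho_t\le d_t+q_t$. Hence the *sizes* $\rho_t+q_t+d_t$ sum to at most $S$.

Cut the branch greedily into blocks, each of which is a single move or has total size at most $\delta$. Two consecutive blocks have total size greater than $\delta$, so there are at most $G$ blocks. If a block ends with move $t'$, attach to each exit level $L'>L$ the script for $(R_{t'},L')$ given by induction.

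An exit at move $t$ of this block replaces $J(R_t,L')$ by $J(R_{t'},L')\ge J(R_t,L')-\delta$. We leave level $L$ at most once, so this completes the induction. In particular, some fine script of depth $D$ loses at most $2\epsilon/3$.

*Finding a comparable script.* Round every reward and every probability of reaching a higher level down to a multiple of $\delta^2/n$. The *signature* of a script lists, at each node, the number of moves and the totals of these rounded quantities. The tree has constant size, so there are polynomially many signatures.

An agent is placed in a script by choosing pairwise incomparable nodes and one of his moves at each. There are polynomially many placements, and signatures add across agents. Dynamic programming over the agents therefore finds one script for every attainable signature. We order each block arbitrarily, evaluate these scripts exactly, and return the best.

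Compare a fine script with another script of the same signature. At each node, corresponding unrounded totals differ by at most $\delta^2$. If the block has at most one move, these totals are its actual expected reward and exit probabilities.

Otherwise, in both scripts the total reward and the total exit probability are each at most $2\delta$. Every move in the block is then reached with probability at least $1-2\delta$. So the actual reward is within $4\delta^2$ of its total, and the actual vector of exit probabilities is within $4\delta^2$ of its total in $\ell_1$ distance.

All continuation values lie in $[0,1]$. Each layer of the tree therefore adds at most $(K+17)\delta^2$ to the difference between the two values. The overall difference is at most $D(K+17)\delta^2\le\epsilon/3$. ∎

The remaining difficulty is that exact incentive constraints can produce enormous multipliers. Prizes and costs may then be exponentially larger than the optimal payoff, so we cannot simply cap the prizes.

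**Lemma 3.4.** The search problem has a PTAS whose output is a script.

**Proof.** Let $V$ be the optimal payoff, and assume that $1/\epsilon\ge2$ is an integer. Define
$$h^i_a(M)=\mathbb E(X^i_a-M)^+-C^i_a,\qquad w_i(M)=\max\{0,\max_ah^i_a(M)\},\qquad W(M)=\sum_iw_i(M).$$
These functions are nonincreasing. The expected payoff of a policy is the expected sum of $h^i_a(M)$ over its openings, where $M$ is the best prize before the opening. Consequently,
$$\max_iw_i(0)\le V\le\sum_iw_i(0).\tag{2}$$
The optimal future gain falls when $M$ rises or an agent is removed. So an optimal policy never makes an opening with $h^i_a(M)<0$.

If $V=0$, we open nothing. Otherwise, one of the values $U=2^k\max_iw_i(0)$, for $0\le k\le\lceil\log_2n\rceil$, satisfies $V\le U\le2V$. We try them all and analyze this one. Let $H=U/\epsilon$, and round prizes that are at most $H$ down to multiples of $\epsilon U$. This loses at most $\epsilon U$. From now on, $h,w,W$ refer to the rounded instance.

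*Openings that remain profitable at $H$ rarely exceed $H$.* Choose at most one action per agent, each with $h^i_a(H)\ge0$. Let $q$ be the probability that one of their prizes exceeds $H$. Open them in turn until this happens, ignoring all smaller prizes. An opening contributes $h^i_a(H)+H\Pr[X^i_a>H]$ if it is reached, which happens with probability at least $1-q$. Therefore
$$(1-q)\sum h^i_a(H)+Hq\le U.\tag{3}$$
It follows that $q\le\epsilon$ and $W(H)\le2U$. We discard any guess of $U$ that violates the latter bound.

*The levels.* Each multiple of $\epsilon U$ in $[0,H]$ is a level. Group the possible prizes $M>H$ by $\lfloor W(M)/(\epsilon U)\rfloor$, and let the level of such a prize be the largest prize in its group. There are $O(1/\epsilon^2)$ levels, and the level is a nondecreasing function of the prize.

At level $L$, agent $i$ has one move for each action with $h^i_a(L)\ge0$. It earns $h^i_a(L)$ and leads to the larger of $L$ and the level of $X^i_a$. The level is never below the best rounded prize. Thus a policy earns at least as much in the search problem as in the game, and every value $J(R,L)$ is at most $U$.

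Conversely, follow an optimal policy for the rounded instance through its first prize $M>H$. Up to this point, the game credits each opening exactly. If $R$ is the set of remaining agents, the policy's further gain is at most $\sum_{i\in R}w_i(M)$. Let $L$ be the level of $M$. Every $w_i$ is nonincreasing and $W(M)-W(L)\le\epsilon U$, so
$$\sum_{i\in R}w_i(M)\le\sum_{i\in R}w_i(L)+\epsilon U.$$
In the game, now open each $i\in R$ with $w_i(L)>0$ using an action that attains $w_i(L)$. Stop at the next prize above $H$. By (3), this earns at least
$$(1-\epsilon)\sum_{i\in R}w_i(L)\ge\sum_{i\in R}w_i(L)-2\epsilon U.$$
The game therefore has value at least $V-4\epsilon U$. Lemma 3.3 gives a script with payoff at least $V-5\epsilon U\ge(1-10\epsilon)V$. ∎

**Proof of Theorem 3.1.** Given $\lambda$, apply Lemma 3.4. Turn the script into a contest by paying the highest positive score, breaking ties by agent index.

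We can compute the reduced form of this contest exactly by forward dynamic programming. The state consists of the node, the position in its block, and the triple $(i,a,j)$ of the current leader. There are polynomially many states. The reduced form of every contest has polynomial encoding length, because its entries lie in $[0,1]$ and their denominators divide the product of the input denominators.

This supplies the oracle of Lemma 3.2. The resulting lottery over contests satisfies (1), and each contest respects the budget in every realization. ∎

The proof uses only the linearity of the objective. It therefore also gives a PTAS for the principal's utility, that is, value minus payments.

### 3.2 Binary Actions

Let Action 1 be the default and Action 2 be effort. An *index contest* asks agents for effort in a fixed order. It stops when the best score so far, initially $0$, is at least the next agent's index. It then pays the highest positive score.

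**Theorem 3.5.** For binary-action agents, an optimal mechanism can be computed in polynomial time. It is a lottery over index contests, in each of which the scores have the form $\lambda_i(1-p^i_{1,j}/p^i_{2,j})$ with $\lambda_i\ge0$.

**Proof.** We never need to recommend Action 1. The principal can simulate its outcome and withhold the payment, which affects neither her value nor any other recommendation. So we restrict $Z$ to contests that recommend only effort.

Agent $i$ now has one constraint, with multiplier $\lambda_i$. In the search problem, he has one action, with the stated scores and cost $C_i=\lambda_ic^i_2-v^i_2$. Agents with $C_i\le0$ can be opened first without loss, so we give them index $+\infty$.

For the others, define the index $\sigma_i$ by $\mathbb E(X^i_2-\sigma_i)^+=C_i$. Weitzman's theorem [Wei79] states that it is optimal to open in decreasing order of index, and to stop once the best prize is at least the next index. The reduced form is computed as before, and Lemma 3.2 applies with $\alpha=1$. ∎

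### 3.3 Computational Hardness

**Theorem 3.6.** Computing $OPT^*$ is NP-hard even with three actions and three outcomes. For unrestricted instances, $OPT^*$ has no FPTAS unless $P=NP$. Both statements also hold for $OPT_L$.

**Proof.** Take rationals $g_1,\dots,g_n>1$ and positive targets $X_1^*,\dots,X_K^*$ with the same product. We ask whether $[n]$ can be partitioned into $K$ classes whose products $X_k$ equal the targets. Define
$$\gamma_k=\frac1k-\frac1{k+1}\ \ (k<K),\qquad\gamma_K=\frac1K,\qquad Y_k=\prod_{l\le k}X_l^{\,l},\qquad Y^*_k=\prod_{l\le k}(X^*_l)^l.$$
Note that $\sum_{k\ge l}\gamma_k=1/l$.

The outcomes are $0,\dots,K$, with values $r_0=0$ and $r_l=\sum_{k\ge l}\gamma_kY_k^*$ for $l\ge1$. The default action always produces outcome $0$. For $k\in[K]$, action $k$ of agent $i$ *succeeds* with probability $q=1-g_i^{-k}$, producing outcome $k$. Otherwise it produces outcome $0$. Its cost is also $q$.

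The constraint against the default forces $t_k-t_0\ge1$ in the interim contract. Every success must therefore receive the entire budget, so no costly action can be recommended after a success. Conversely, any sequence that stops at the first success and pays $1$ for it is IC. All three benchmarks thus equal the value of the best such sequence.

It is best to use every agent and to order the actions by increasing $k$. For the resulting partition into classes, the probability of a success in the first $k$ classes is $1-1/Y_k$. The value is
$$\sum_k\gamma_kY^*_k\Big(1-\frac1{Y_k}\Big)=r_1-\sum_k\gamma_ke^{\zeta_k},\qquad\text{where }\zeta_k=\ln\frac{Y_k^*}{Y_k}.$$
We have $\sum_k\gamma_k=1$ and $\sum_k\gamma_k\zeta_k=\sum_l\ln(X_l^*/X_l)=0$. So the value equals
$$r_1-1-\sum_k\gamma_k(e^{\zeta_k}-1-\zeta_k).$$
This is at most $r_1-1$, with equality exactly when every $X_k=X_k^*$. For $K=2$, the question is Subset Product, which is NP-complete [GJ79].

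For the second statement, take a 3-Partition instance with polynomially bounded integers $s_i$ summing to $KT$ [GJ79]. Set $N=K^2T$, $g_i=(1+1/N)^{s_i}$ and $X_k^*=(1+1/N)^T$. The instance has polynomial size, and $r_1\le e$.

In a no-instance, every partition has some $|\zeta_k|\ge\ln(1+1/N)\ge1/(2N)$. Since $\gamma_k\ge1/K^2$, its value is at most $r_1-1-1/(12K^2N^2)$. An FPTAS would detect this gap. ∎

## 4 Lottery Contracts

We now return to immediate payments and a public history. Let $V(R,b)$ be the supremum value of a lottery policy with agents $R$ and budget $b$. We may ignore actions with $v^i_a\le0$, since a policy can simulate them. A policy may also discard part of its budget.

### 4.1 A Simple Contract

Let $e^i_a(b)$ be the least expected payment of a contract in $[0,b]^m$ that incentivizes $a$. It can be computed by linear programming. Omitting actions that have no such contract, define
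$$LP(R,b)=\max\Big\{\sum_{i\in R,\,a}v^i_ax^i_a:\ x\ge0,\quad\sum_ax^i_a\le1\ \ \forall i\in R,\quad\sum_{i\in R,\,a}e^i_a(b)x^i_a\le b\Big\}.$$
In any IC mechanism with budget $b$, the interim contracts lie in $[0,b]^m$ and expected spending is at most $b$. Hence $V(R,b)\le LP(R,b)$. Throughout this section, let $U=LP([n],1)\ge OPT^*$.

The *all-or-nothing* version of a contract $t\in[0,b]^m$ pays $b$ with probability $t_j/b$ on outcome $j$, and pays nothing otherwise. It gives the same incentives as $t$.

**Theorem 4.1.** A policy using all-or-nothing contracts in a fixed order, with value at least $(1-\frac1e)U$, can be computed in polynomial time.

**Proof.** We use the standard analysis of sequential posted prices (see [Yan11]). Let $x$ attain $U$. When agent $i$ is reached, select action $a$ with probability $x^i_a$, and offer the all-or-nothing version of its cheapest contract. Stop at the first payment.

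Once reached, agent $i$ contributes $V_i=\sum_av^i_ax^i_a$ and is paid with probability $q_i=\sum_ae^i_a(1)x^i_a$. Agents with $q_i=0$ go first and contribute fully. Order the others by decreasing $\rho_i=V_i/q_i$, and append a final ratio of $0$. Since $\sum_iq_i\le1$, they contribute
$$\sum_i(\rho_i-\rho_{i+1})\Big(1-\prod_{k\le i}(1-q_k)\Big)\ge\Big(1-\frac1e\Big)\sum_i(\rho_i-\rho_{i+1})\sum_{k\le i}q_k=\Big(1-\frac1e\Big)\sum_iV_i.\qquad∎$$

### 4.2 The Value of Randomization

**Claim 4.2.** We always have $OPT^*\le n\cdot OPT$. The ratio $OPT_L/OPT$ can be arbitrarily close to $n$, even for identical agents with two actions and three outcomes.

**Proof.** Any action recommended by an IC mechanism can be incentivized on its own by its interim contract. Each agent therefore contributes at most $OPT$.

For the lower bound, fix $\delta\in(0,\frac12)$ and consider the following agents.

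| | Outcome 1 | Outcome 2 | Outcome 3 | Cost |
|---|---|---|---|---|
| Action 1 | $\delta+\delta^2$ | $1-\delta-\delta^2$ | $0$ | $0$ |
| Action 2 | $0$ | $1-\delta$ | $\delta$ | $\delta+\delta^3$ |
| Value | $0$ | $0$ | $1/\delta$ | |

Effort has value $1$ and requires $\delta t_2+t_3\ge1+\delta^2$. Payments are at most $1$, so both $t_2$ and $t_3$ are at least $\delta$. One deterministic contract thus leaves at most $1-\delta$. This cannot incentivize another agent, since $(1+\delta)(1-\delta)<1$. Hence $OPT=1$.

The contract $(0,\delta,1)$ incentivizes effort with expected payment at most $2\delta$. Its all-or-nothing version gives $OPT_L\ge n(1-2\delta)^n$. ∎

### 4.3 An Approximation Scheme

**Theorem 4.3.** For every fixed $\epsilon>0$, a lottery policy of value at least $(1-\epsilon)OPT_L$ can be computed in polynomial time.

We show that the remaining budget can be confined to a constant number of values. Assume that $U>0$ and that $1/\epsilon\ge2$ is an integer.

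Let $b_{\min}$ be the least budget that incentivizes some action of positive value. It is positive by the choice of default actions. It also has polynomial encoding length, being the value of a linear program. Thus the grid $\mathcal G=\{(1-\epsilon)^k:k\ge1\}\cap[b_{\min},1]$ has polynomial size.

**Lemma 4.4.** We can compute a set $\mathcal B\subseteq\mathcal G$ of constant size with the following property. Every $b\in\mathcal G$ has a representative $b^-\in\mathcal B$ such that $b^-\le b$ and
$$V(R,b^-)\ge V(R,b)-3\epsilon U\qquad\text{for every }R.$$

**Proof.** The function $T(b)=LP([n],b)$ is nondecreasing on $(0,1]$, with values in $[0,U]$. Call $b\in\mathcal G$ *steep* if $b>\frac12$ or $T(2b)-T(\epsilon b)>\epsilon U$. Each number lies in only constantly many of the intervals $[\epsilon b,2b]$, so there are constantly many steep points. Each of them represents itself.

Group the other points by $\lfloor T(\epsilon b)/(\epsilon U)\rfloor$, and represent each group by its smallest member. For such a point,
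$$T(2b)-T(\epsilon b^-)\le2\epsilon U.$$
Let $x$ attain $T(\epsilon b^-)$, and let $x'$ attain $LP(R,b)$. Write $V_i$ and $V_i'$ for agent $i$'s contributions to their objectives. Choosing the better of the two solutions separately for each agent is feasible for $LP([n],2b)$. Therefore $\sum_{i\in R}(V'_i-V_i)^+\le2\epsilon U$.

With budget $b^-$, implement $x$ on $R$ by all-or-nothing contracts. A payment occurs with probability at most $\epsilon$. Hence
$$V(R,b^-)\ge(1-\epsilon)\sum_{i\in R}V_i\ge LP(R,b)-3\epsilon U.\qquad∎$$

**Lemma 4.5.** Let $g\le1$. Any lottery policy with budget $(1-\epsilon)g$ can be converted into one with budget $g$ whose remaining budget is always a multiple of $\epsilon^3g$. The conversion loses at most $\epsilon U$.

**Proof.** Simulate the policy, and round each payment $Y$ randomly to an adjacent multiple of $\epsilon^3g$, preserving its mean. Incentives are unchanged.

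The rounding error has conditional variance at most $\epsilon^3gY$. The accumulated error is therefore a martingale with variance at most $\epsilon^3g^2$. By the maximal inequality, it ever exceeds $\epsilon g$ with probability at most $\epsilon$. If it does, we stop and forgo an expected continuation value of at most $U$.

Until then, the actual budget is a multiple of $\epsilon^3g$ and is at least the simulated budget. So every rounded payment is affordable. ∎

**Proof of Theorem 4.3.** The levels are the budget $1$ and the budgets $k\epsilon^3b/(1-\epsilon)$, for $b\in\mathcal B$ and $0\le k\le\epsilon^{-3}$. Their number $K$ is constant.

We first simulate an arbitrary lottery policy using only these levels. Lemma 4.5 needs slack, which we lack at the start. We will obtain it by taking a small risk of spending everything.

Suppose our actual budget is still $1$. The simulated policy draws a payment $Y$, which leaves it with budget $b'\le1-Y$. We use the first applicable case below.

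1. If $b'>1-\epsilon$, pay $1$ with probability $Y$ and nothing otherwise. Stop if the payment is made. Over the whole run, this case stops us with probability at most $\epsilon$.
2. If $b'<b_{\min}$, pay $Y$ and discard the rest. The simulated policy can earn nothing more.
3. Otherwise, let $b$ be the smallest point of $\mathcal G$ with $b\ge b'$, and put $g=b^-/(1-\epsilon)$. Then $g\le1$ and $g\le b'/(1-\epsilon)^2$. If $g\le1-Y$, pay $Y$ and discard down to $g$. If not, pay $1-g$ with probability $(1-Y)/g\ge1-2\epsilon$, and pay $1$ otherwise. From budget $g$, use Lemma 4.5 to run a near-optimal policy for the remaining agents with budget $b^-$.

In every case the mean payment is $Y$, so incentives are preserved. Case 1 loses at most $\epsilon U$, and the lottery in Case 3 loses at most $2\epsilon U$. Lemmas 4.4 and 4.5 lose at most $4\epsilon U$. Restricting to our levels therefore costs at most $7\epsilon U$.

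The restricted problem is a level game, with levels ordered by decreasing budget, except that it has infinitely many moves. At budget $b$, a move for agent $i$ and action $a$ earns $v^i_a$. It consists of a contract $t$ that incentivizes $a$ and, for each outcome $j$, a distribution $\pi_j$ on levels $b'\le b$ satisfying
$$0\le t_j\le\sum_{b'}\pi_j(b')(b-b').$$
To implement it, we draw $b'$ from $\pi_j$, pay the fixed fraction of $b-b'$ that gives mean $t_j$, and discard the rest of $b-b'$. These constraints are linear, and so is the transition vector $\sum_jp^i_{a,j}\pi_j$.

Cover $[0,1]^K$ by polynomially many boxes of side $\epsilon/(nK)$. For each agent, action, level and box, use linear programming to keep one move whose transition vector lies in the box, if one exists. Replacing a move by its representative changes the next-level distribution by at most $\epsilon/n$ in total variation. By backward induction, the optimal value falls by at most $\epsilon U$.

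Lemma 3.3 now gives a policy of value at least $OPT_L-9\epsilon U$. Theorem 4.1 gives $U\le2\,OPT_L$, and rescaling $\epsilon$ completes the proof. ∎

## 5 Private Types

Agent $i$ now has a private type from an explicitly given finite set $\Theta_i$. Types are independent, with full-support distributions $\mu_i$ and product distribution $\mu$. A type $\theta$ specifies costs $c^{i\theta}_a$ and outcome distributions $p^{i\theta}_a$, including a zero-cost default. Values are measured relative to that default.

A mechanism first collects private reports and then proceeds as before. It is IC if reporting truthfully and obeying is a Bayes–Nash equilibrium. In particular, an agent must not gain by both misreporting and disobeying. Let $OPT^*$ be the optimal value of such a mechanism.

**Theorem 5.1.** For every fixed $\epsilon>0$, there is an exactly IC randomized mechanism that runs in polynomial time, never exceeds the budget, and has value at least $(1-\epsilon)OPT^*$.

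We add the type to the reduced form, so that $x^{i\theta}_a$ and $y^{i\theta}_{a,j}$ include the indicator that $i$ has type $\theta$. Suppose an agent of type $\theta$ reports $\theta'$ and plays $a'$ when told $a$. By independence, this recommendation contributes
$$D_i(\theta,\theta',a,a')=\frac1{\mu_i(\theta')}\Big(\sum_{j:\,p^{i\theta'}_{a,j}>0}\frac{p^{i\theta}_{a',j}}{p^{i\theta'}_{a,j}}\,y^{i\theta'}_{a,j}-c^{i\theta}_{a'}x^{i\theta'}_a\Big)$$
to his expected utility. Thus IC is equivalent to
$$\sum_aD_i(\theta,\theta,a,a)\ge\sum_a\max_{a'}D_i(\theta,\theta',a,a')\qquad\text{for all }i,\theta,\theta'.\tag{4}$$
With one auxiliary variable for each maximum, (4) becomes a system $Az+A'u\ge0$ of polynomial size.

For a distribution $\nu$ on type profiles $\boldsymbol\theta$, let $Z_\nu$ consist of the reduced forms obtained by assigning a contest to each profile and averaging under $\nu$. Let $P(\nu)$ be the optimum in Lemma 3.2 for $Z_\nu$ and the fixed system (4). Then $P(\mu)=OPT^*$, and
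$$P(\nu)=\min_{\lambda\in\Lambda}\mathbb E_{\boldsymbol\theta\sim\nu}\,G_\lambda(\boldsymbol\theta),\tag{5}$$
where $G_\lambda(\boldsymbol\theta)$ is the value of the search problem at that profile.

If $\nu$ has polynomial support, we can apply Lemma 3.4 to each profile. Lemma 3.2 then computes a vector $z(\nu)\in\operatorname{conv}Z_\nu$ that satisfies (4) and has value at least $(1-\epsilon)P(\nu)$. It remains to express $\mu$ as a mixture of such distributions, most of which have a good optimum.

Let $Q$ be a common denominator of the type probabilities. Divide $\mathbb Z_Q$ into intervals of lengths $Q\mu_i(\theta)$, and let $\tau_i:\mathbb Z_Q\to\Theta_i$ map each interval to its type. Draw independent uniform *shifts* $s_{k,i}\in\mathbb Z_Q$ for $k\in[N]$ and $i\in[n]$. Let $\nu_k$ be the distribution of
$$\big(\tau_1(\xi+s_{k,1}),\dots,\tau_n(\xi+s_{k,n})\big)$$
for uniform $\xi\in\mathbb Z_Q$, and put $\nu=\frac1N\sum_k\nu_k$. Each $\nu_k$ has marginals exactly $\mu_i$ and at most $\sum_i|\Theta_i|$ profiles in its support. Its expectation over the shifts is $\mu$.

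**Lemma 5.2.** For some polynomial $N$, we have $P(\nu)\ge(1-\epsilon)P(\mu)$ with probability at least $1-\epsilon$.

**Proof.** Fix $\lambda\in\Lambda$, and let $\bar G=\mathbb E_\mu G_\lambda$. By (2), there are nonnegative numbers $\omega_i(\theta_i)$ such that
$$\max_i\omega_i(\theta_i)\le G_\lambda(\boldsymbol\theta)\le\sum_i\omega_i(\theta_i).$$
Because the marginals are exact, every choice of shifts satisfies
$$0\le\mathbb E_{\nu_k}G_\lambda\le\sum_i\mathbb E_{\mu_i}\omega_i\le n\bar G.$$
The $N$ quantities $\mathbb E_{\nu_k}G_\lambda$ are independent and have mean $\bar G$. Hoeffding's inequality gives
$$\Pr\big[\mathbb E_\nu G_\lambda<(1-\epsilon)\bar G\big]\le e^{-2N\epsilon^2/n^2}.$$

The entries of all vectors in $Z_\nu$ lie in $[0,1]$. Their denominators divide $NQ$ times the product of the input denominators. The linear program (5) has polynomially many variables, so it has a minimizer of encoding length at most $\kappa\log(2N)$. Here $\kappa$ is polynomial in the input size and does not depend on $N$ or the shifts.

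Take a union bound over all $\lambda\in\Lambda$ of that length. For a sufficiently large polynomial $N$, with probability at least $1-\epsilon$ they all satisfy
$$\mathbb E_\nu G_\lambda\ge(1-\epsilon)\mathbb E_\mu G_\lambda\ge(1-\epsilon)P(\mu).\qquad∎$$

**Proof of Theorem 5.1.** Given reports $\boldsymbol\theta$, the mechanism proceeds as follows.

1. Choose $k\in[N]$ and $\xi\in\mathbb Z_Q$ uniformly.
2. Choose each $s_{k,i}$ uniformly subject to $\tau_i(\xi+s_{k,i})=\theta_i$. Choose all other shifts uniformly.
3. Compute $z(\nu)$ by the deterministic algorithm above, which receives only $\nu$ and the instance.
4. Run the lottery over contests that this solution assigns to $\boldsymbol\theta$.

Suppose $\boldsymbol\theta\sim\mu$. Then the shifts are uniform and independent of $(k,\xi)$. So, conditional on the shifts, $\boldsymbol\theta$ has distribution $\nu$.

The reduced form of the entire mechanism is therefore exactly $\mathbb E[z(\nu)]$. Every $z(\nu)$ satisfies (4), and these constraints are convex. Hence the mechanism is exactly IC. It respects the budget because it always runs a contest. Since $P(\nu)\ge0$ always holds, Lemma 5.2 shows that its value is at least $(1-\epsilon)^3OPT^*$. Rescaling $\epsilon$ completes the proof. ∎

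## 6 Beyond Additive Valuations

We return to known agents. Let $f\ge0$ be a monotone submodular function on agent–outcome pairs, given by a value oracle. The principal's value is $f$ of the $n$ realized pairs, including those of agents who take their defaults.

**Theorem 6.1.** A randomized polynomial-time algorithm finds, with high probability, a lottery policy of value at least $(\frac14-\epsilon)OPT^*$.

**Proof.** We adapt the threshold argument for prophet inequalities [Sam84]. Consider all actions that can be incentivized with budget $1$, including the defaults. Write $e^i_a=e^i_a(1)$ and
$$\Delta^i_a(S)=\sum_jp^i_{a,j}\big(f(S\cup\{(i,j)\})-f(S)\big).$$
We may assume that an optimal mechanism approaches everyone, using unpaid defaults where necessary. Its recommendation probabilities $x$ satisfy $\sum_{i,a}e^i_ax^i_a\le1$. By submodularity, every fixed set $S$ satisfies
$$OPT^*\le f(S)+\sum_{i,a}x^i_a\Delta^i_a(S).\tag{6}$$

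Fix $0\le\tau\le OPT^*/2$, and visit the agents in any order. If $S$ is the set of pairs observed so far, choose the action maximizing $\Delta^i_a(S)-\tau e^i_a$. Offer the all-or-nothing version of its cheapest contract, and stop at the first payment.

Let $u_i\ge0$ be the maximum attained for agent $i$, or $0$ if he is not reached. Let $q$ be the probability of a payment, and let $S$ now be the final observed set. Then $\mathbb Ef(S)\ge\tau q+\mathbb E\sum_iu_i$. If no payment occurs, every agent is reached. In that event, submodularity and (6) give
$$\sum_iu_i\ge\sum_{i,a}x^i_a\big(\Delta^i_a(S)-\tau e^i_a\big)\ge OPT^*-f(S)-\tau\ge\tau-f(S).$$
Thus $\mathbb Ef(S)\ge\tau q+\tau(1-q)-\mathbb Ef(S)$, so $\mathbb Ef(S)\ge\tau/2$.

To choose $\tau$, let $s=\max_{i,a}\sum_jp^i_{a,j}f(\{(i,j)\})$, so that $s\le OPT^*\le ns$. Try a geometric grid of ratio $1+\epsilon$ in $[s/2,ns/2]$. For each candidate, $\mathbb Ef(S)-f(\emptyset)$ is the expected sum of the selected values $\Delta^i_a$. That sum lies in $[0,ns]$, so polynomially many simulations estimate its mean within $\epsilon s$. Return the best candidate and rescale $\epsilon$. ∎

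## References

- [BC23] H. Beyhaghi and L. Cai. Pandora's problem with nonobligatory inspection: optimal structure and a PTAS. STOC 2023.
- [BDL26] E. Ben-Porath, E. Dekel and B. Lipman. Sequential mechanisms for evidence acquisition. Working paper, 2023, revised 2026.
- [BGK11] A. Bhalgat, A. Goel and S. Khanna. Improved approximation results for stochastic knapsack problems. SODA 2011.
- [BHL26] H. Beyhaghi, T. Han and A. Luqman. Multi-selection Pandora's problem with nonobligatory inspection: a PTAS and a structural separation. arXiv:2612.07825.
- [BLW25] R. Bowers, E. Lindgren and B. Waggoner. Combinatorial Markov search. arXiv:2502.08976.
- [CCD25] S. Chawla, D. Christou and T. Dang. Commitment gap via correlation gap. Preprint, 2025.
- [CDW13] Y. Cai, C. Daskalakis and S. M. Weinberg. Understanding incentives: mechanism design becomes algorithm design. FOCS 2013.
- [CMG23] M. Castiglioni, A. Marchesi and N. Gatti. Multi-agent contract design: how to commission multiple agents with individual outcome. EC 2023.
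- [CP76] R. Cranley and T. Patterson. Randomization of number theoretic methods for multiple integration. *SIAM J. Numer. Anal.*, 1976.
- [CSZ07] J. Crémer, Y. Spiegel and C. Zheng. Optimal search auctions. *J. Econ. Theory*, 2007.
- [DHKN17] S. Dughmi, J. Hartline, R. Kleinberg and R. Niazadeh. Bernoulli factories and black-box reductions in mechanism design. STOC 2017.
- [FGPS25] M. Feldman, Y. Gal-Tzur, T. Ponitka and M. Schlesinger. Budget-feasible contracts. EC 2025.
- [FGRT26] M. Feldman, V. Gkatzelis, S. Rosner and I. Talgam-Cohen. Sequential contract design for budgeted crowdsourcing. arXiv:2611.25988.
- [FLL23] Hu Fu, Jiawei Li and Daogao Liu. Pandora box problem with nonobligatory inspection: hardness and approximation scheme. STOC 2023.
- [FLX18] Hao Fu, Jian Li and Pan Xu. A PTAS for a class of stochastic dynamic programs. ICALP 2018.
- [GH24] S. Goel and W. Hann-Caruthers. Optimality of weighted contracts for multi-agent contract design with a budget. EC 2024.
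- [GJ79] M. Garey and D. Johnson. *Computers and Intractability*. Freeman, 1979.
- [GLS88] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [HKM11] J. Hartline, R. Kleinberg and A. Malekian. Bayesian incentive compatibility via matchings. SODA 2011.
- [Hol79] B. Holmström. Moral hazard and observability. *Bell J. Econ.*, 1979.
- [Kir23] R. Kirkegaard. Contest design with stochastic performance. *AEJ: Microeconomics*, 2023.
- [Mye82] R. Myerson. Optimal coordination mechanisms in generalized principal–agent problems. *J. Math. Econ.*, 1982.
- [Mye86] R. Myerson. Multistage games with communication. *Econometrica*, 1986.
- [Sam84] E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.*, 1984.
- [Sin10] Y. Singer. Budget feasible mechanisms. FOCS 2010.
- [Wei79] M. Weitzman. Optimal search for the best alternative. *Econometrica*, 1979.
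- [Yan11] Q. Yan. Mechanism design via correlation gap. SODA 2011.
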